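# Threshold, coherence time and probability of persistent phase-locking in freely decaying nonlinear modes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two freely decaying resonator modes can lock their phases at an internal resonance for longer than their relaxation times. This has been explained by treating one mode as a prescribed drive for the other. Here we solve the fully coupled problem in the limit of weak loss. For any number of weakly coupled modes and $m$ simultaneous resonances we derive a locking threshold. When the effective nonlinearity is definite, the threshold is sharp and locking has probability of exact order $\varepsilon^{m/2}$, where $\varepsilon$ scales the loss and the coupling. For two Duffing modes we obtain the coherence time and the locking probability with no fitted quantity. Back-action makes the lock anti-damped in an explicit parameter window. Opposite nonlinearities impose a sharp, amplitude-independent limit on the coherence time, yet allow arbitrarily large energy gain. Spontaneous locking to a linear upper mode is possible, at leading order, exactly when $\Gamma_2<4\Gamma_1$. At 1:3 resonance we also give an elementary formula for the probability at finite coupling, which shows that unequal losses can make locking certain.

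Subject Areas: Nonlinear Dynamics, Nanophysics

## I. INTRODUCTION

The frequencies of a nonlinear resonator drift as it rings down. When they become commensurate, the modes can exchange energy faster than they lose it [1]. Micromechanical and graphene resonators have shown amplitude plateaus [2] and accelerated decay [3] at such internal resonances.

Wang, Perez-Morelo, Lopez and Aksyuk [4] observed both modes of a 1:3 resonance. They found that the system either bypasses the resonance or enters a persistent phase-locked state, in which the lower mode can gain energy. Their model treats the upper mode as a slowly varying period-tripling drive, a picture also used for driven devices [5]. It takes the unlocking amplitude from experiment and describes the locking probability qualitatively. They left open when the lock exists and is stable, when back-action is negligible, and what happens with more modes.

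Shoshani, Shaw and Dykman [6] solved the case of a rapidly decaying upper mode and set up averaged equations for weak loss. Hubay *et al.* [7] recently gave conditions for 1:1 capture between a purely cubic and a linear oscillator. The general mechanism is capture into resonance. Its pendulum reduction and phase-flux rule for probabilities are classical [8–11], and we use both ideas. Related effects include closed-form capture probabilities [12] and growing librations [13] in orbital resonances, and friction-assisted capture [14].

Here we answer the questions of Ref. [4] with back-action included. The new results are the multi-resonance theorem of Sec. II, the explicit libration damping and the sharp limits it implies in Sec. III B, and the finite-coupling formula of Sec. III C. All results are analytical, and the proofs are in the appendices.

## II. LOCKING THRESHOLD FOR ANY NUMBER OF COUPLED NONLINEAR MODES

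Consider $n$ modes with actions $I_j$ and phases $\theta_j$. Let $m<n$ independent resonance vectors form the columns of a matrix $K$, and put $\psi=K^T\theta$. In the rotating-wave approximation,

$$H=H_0(I)+\varepsilon\sum_{\alpha=1}^m V_\alpha(I)\cos\psi_\alpha ,$$

with arbitrary smooth $H_0$ and $V_\alpha>0$. The energy loss rates are $\varepsilon\Gamma_j>0$, and $\Gamma=\mathrm{diag}(\Gamma_j)$. A dot denotes differentiation in the slow time $\tau=\varepsilon t$. With $\Delta=K^T\nabla H_0$ and $F_\alpha=V_\alpha\sin\psi_\alpha$,

$$\dot I=KF-\Gamma I,\qquad \varepsilon\dot\psi=\Delta(I)+\varepsilon K^T\nabla\sum_\alpha V_\alpha\cos\psi_\alpha . \tag{1}$$

This scaling suits the device of Ref. [4], where the coupling-to-Duffing ratio and the loss-to-detuning ratio are both of order $10^{-3}$. Physical formulas follow by setting $\varepsilon=1$. The flow contracts the volume $dI\,d\psi$ at exactly the rate $\operatorname{tr}\Gamma$.

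A solution is *locked* on a time interval if no $\psi_\alpha$ varies there by $2\pi$ or more. We work in a compact region of positive actions, which excludes the trivial forced response of an almost empty mode.

Let $Q$ be the Hessian of $H_0$. At points $R$ of the resonance manifold $\mathcal R=\{\Delta=0\}$ define

$$M=K^TQK,\qquad W=M^{-1}K^TQ\,\Gamma R,\qquad \gamma=M^{-1}K^TQ\,\Gamma K, \tag{2}$$

assuming $M$ invertible. Here $M$ is the effective nonlinearity, $W$ is the exchange rate needed to remain resonant, and $\gamma$ is the friction on the relative phases. The *locked flow* on $\mathcal R$ is

$$\dot R=KW-\Gamma R. \tag{3}$$

For two modes, $M$ and Eq. (3) agree with the energy-balance argument in Supplementary Note 7 of Ref. [4].

**Theorem 1.**

(a) As $\varepsilon\to0$, every limit of solutions locked on $[\tau_1,\tau_2]$ solves Eq. (3) and satisfies

$$|W_\alpha|\le V_\alpha\quad\text{for all }\alpha. \tag{4}$$

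(b) Conversely, let a solution of Eq. (3) satisfy Eq. (4) strictly on $[\tau_1,\tau_2]$, with $M$ positive or negative definite. The states at $\tau_1$ that remain locked in a given small neighborhood of this solution have volume between $c\,\varepsilon^{m/2}$ and $C\varepsilon^{m/2}$, with $c,C>0$.

(c) Suppose also that Eq. (1) extends smoothly to zero amplitudes, and that $K^Tw=0$ for a positive vector $w$, such as the vector of resonant frequencies. Then any continuous, everywhere positive initial density gives the event in (b) a probability of exact order $\varepsilon^{m/2}$.

Definiteness is automatic for one resonance, whatever the signs of the nonlinearities. It also holds for any set of resonances if $Q$ is definite. The theorem therefore covers the multi-mode locks conjectured in Ref. [4], such as $\ell\omega_1=\omega_2+\omega_3$. It does not require the coupled phase motion to be integrable.

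## III. RELAXATION DYNAMICS NEAR A SINGLE INTERNAL RESONANCE

### A. Entering and leaving the phase-locked state

For $m=1$, write $K=k$. Near $\mathcal R$ the relative phase moves as a tilted pendulum with Hamiltonian $Mp^2/2+V\cos\psi+W\psi$ (Appendix A). For $\eta=|W|/V<1$ it has a libration island of area

$$S=\sigma(\eta)\sqrt{V/|M|},\qquad 
\sigma(\eta)=2\int_{\phi_l}^{\phi_s}\sqrt{2[\cos\phi-\cos\phi_s+\eta(\phi-\phi_s)]}\,d\phi . \tag{5}$$

Here $\phi_s=\pi-\arcsin\eta$, and $\phi_l$ is the preceding zero of the bracket. The function $\sigma$ decreases strictly from $\sigma(0)=16$ to $\sigma(1)=0$. We set $S=0$ for $\eta\ge1$.

Let $J$ be the area enclosed by a libration orbit. Along the locked flow define

$$\tilde S(\tau)=S(R(\tau))\exp\int^\tau\gamma\,d\tau' .$$

We assume that the resonance is crossed in one direction. Precisely, $MW$ has one strict sign on $\mathcal R$ within a compact region $\mathcal C$. The interior of $\mathcal C$ contains, up to the final time, every path from the initial states that consists of free decay $\dot I=-\Gamma I$, a stretch of Eq. (3) with $\eta\le1$, and free decay again.

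**Theorem 2.**

(a) A state with $0<J(0)<S$ obeys $J(\tau)=J(0)e^{-\int_0^\tau\gamma}+O(\sqrt\varepsilon)$ and remains locked, on every closed interval before this expression first equals $S$. If that crossing is transversal, all but a vanishing fraction of such states unlock at that time, up to $o(1)$.

(b) Let $\psi$ be initially uniform. Let the initial actions $I_0$ have a continuous density $\rho$ with compact support away from $\mathcal R$. Denote by $\tau_{\rm in}(I_0)$ the time at which free decay reaches $\mathcal R$. For $0<\tau_1<\tau_2$, the probability of being locked on $[\tau_1,\tau_2]$ is

$$\sqrt\varepsilon\int\rho(I_0)\,\Pi\,\chi\,dI_0+o(\sqrt\varepsilon),\qquad 
\Pi=\left.\frac{\max(0,\dot S+\gamma S)}{2\pi|W|}\right|_{\tau_{\rm in}} . \tag{6}$$

Here $\dot S$ is taken along Eq. (3). The factor $\chi$ is 1 if $\tau_{\rm in}<\tau_1$ and $\tilde S>\tilde S(\tau_{\rm in})$ on $(\tau_{\rm in},\tau_2]$, and 0 otherwise.

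Thus capture has probability $\sqrt\varepsilon\,\Pi$, and the lock ends when $\tilde S$ returns to its value at capture. Equation (6) has the general form found by Neishtadt [8]. The physics of back-action enters through the value of $\gamma$ in Eq. (2).

### B. Non-monotonic energy, anti-damping and the longest coherence time

For two modes with $\omega_2\approx\ell\omega_1$, put $X=I_1/\ell$ and $Y=I_2$. These are the modal energies in a common unit. With Duffing and cross-Kerr terms,

$$\Delta=\Delta_0+aX+bY,\qquad V=GX^{\ell/2}Y^{1/2},\qquad k=(1,-1).$$

Take $a\ne0$ and $r=b/a\neq1$. Without cross-Kerr terms, $r=-(d\omega_2/dE_2)/(\ell\,d\omega_1/dE_1)$. A hardening lower mode and a weakly softening upper mode, as in Ref. [4], give a small positive $r$. Equation (2) becomes

$$M=a(1-r),\qquad W=\frac{\Gamma_1X+r\Gamma_2Y}{1-r},\qquad \gamma=\frac{\Gamma_1-r\Gamma_2}{1-r}. \tag{7}$$

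In terms of the dissipated power $L=\Gamma_1X+\Gamma_2Y$, the locked flow is

$$\dot X=\frac{rL}{1-r},\qquad \dot Y=-\frac{L}{1-r},\qquad \dot L=-\lambda L,\qquad \lambda=\frac{\Gamma_2-r\Gamma_1}{1-r}. \tag{8}$$

Both modes lose energy for $r<0$. Mode 1 has a plateau for $r=0$ and gains energy for $0<r<1$. Mode 2 gains energy for $r>1$.

**Corollary.** In the limit of Theorems 1 and 2 the following hold.

(i) *Stability.* The libration area evolves as $e^{-\gamma\tau}$. It grows exactly when $r$ lies strictly between $\Gamma_1/\Gamma_2$ and 1.

(ii) *Coherence time.* For $\lambda\neq0$, a captured state is released at the next point of the line $\Delta=0$ where

$$L^{-\gamma/\lambda}X^{\ell/4}Y^{1/4}\sigma(\eta) \tag{9}$$

regains its value at capture. The coherence time is $t_c=\lambda^{-1}\ln(L_{\rm in}/L_{\rm out})$.

(iii) *Sharp limit.* For $r>0$, every lock satisfies

$$t_c\le T_*=|1-r|\,\frac{\ln[\Gamma_2/(r\Gamma_1)]}{\Gamma_2-r\Gamma_1}, \tag{10}$$

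with $T_*=|1-r|/\Gamma_2$ when $\lambda=0$. For large enough $G$, spontaneously captured locks come arbitrarily close to $T_*$. If $0<r<1$, they multiply the energy of Mode 1 by an arbitrarily large factor, and Mode 1 retains the fraction $r$ of the energy that leaves Mode 2.

(iv) *Loss-ratio criterion.* For $r=0$, $\Pi$ is positive at some amplitude if and only if $\Gamma_2<4\Gamma_1$, whatever the coupling $G>0$.

A prescribed drive gives the friction $\Gamma_1$. Comparison with Eq. (7) shows that neglecting back-action is justified when $|r|\ll\min(1,\Gamma_1/\Gamma_2)$. Renormalizing only the nonlinearity, as suggested in Ref. [4], misses the change in $\gamma$ and its possible change of sign.

The effect accumulates in arrays. Take $m$ identical modes that each resonate with one common mode, without cross-Kerr terms. With $\mathbf 1=(1,\dots,1)^T$, we have $M=a(\mathrm{Id}-r\mathbf 1\mathbf 1^T)$ and $M\gamma=a(\Gamma_1\mathrm{Id}-r\Gamma_2\mathbf 1\mathbf 1^T)$. The friction on the in-phase libration is therefore $(\Gamma_1-mr\Gamma_2)/(1-mr)$.

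Part (ii) shows why $t_c$ depends only on the amplitude of Mode 2 at capture, as observed in Ref. [4]. For $r=0$, a state prepared at the island center survives until $\eta=1$, which recovers the logarithmic law of that work. A captured state leaves strictly earlier, because the quantity (9) vanishes at $\eta=1$.

The theory also gives a quantitative test. For $r=0$, in physical units,

$$\Pi\le\frac8\pi\sqrt{\frac{\Gamma_1}{\eta|\Delta_0|}} . \tag{11}$$

The device of Ref. [4] has $\Gamma_2/\Gamma_1\approx2.2$, so it satisfies (iv). Its nominal values are $\Gamma_1/2\pi=1.5$ Hz and $|\Delta_0|/2\pi\approx6$ kHz. Identifying its measured threshold with $\eta=1$ gives $\eta=0.2$ for the series in which 44 of 100 runs locked, whereas Eq. (11) gives $\Pi\le0.09$. Arrival from far off resonance does not account for that series in this approximation. Preparation close to the island is one possible explanation, which we have not been able to test.

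### C. Locking probability at finite coupling

Now let $\ell=3$ and let only the losses be small, so that $H=H_0+V\cos\psi$. Reversing the sign of $H$ and redefining the phases if necessary, take $M=a-b>0$. A prime denotes $\partial_X-\partial_Y$.

Consider an equilibrium of the lossless motion at $\psi=0$ and $(X,Y)$, so that $\Delta+V'=0$. Assume

$$M>V\,\frac{X+3Y}{XY^2}. \tag{12}$$

This does not require $G/M$ to be small. It makes the equilibrium a saddle whose two separatrix loops, at larger ($+$) and smaller ($-$) energy of Mode 1, bound a phase-locked island. At the saddle define

$$\Lambda^2=V(M+V''),\quad \kappa^2=G^2+\tfrac14M^2,\quad \beta=G^2(Y-3X)+MV',\quad \vartheta=\arctan\frac{\beta}{2\kappa\Lambda},$$

$$c_1=\Gamma_1\Big[aX+\frac{3V}{4}\Big(\frac1X-\frac1Y\Big)\Big]+\Gamma_2\Big[bY+\frac V4\Big(\frac3X+\frac1Y\Big)\Big],$$

$$c_2=\tfrac14(\Gamma_1-\Gamma_2)(a+3b),\qquad \bar c=c_1+\frac{c_2\beta}{2\kappa^2},$$

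$$\Theta_\pm=\frac2\kappa\Big[\bar c\Big(\vartheta\pm\frac\pi2\Big)+\frac{c_2\Lambda}{\kappa}\Big]. \tag{13}$$

Probability here means the captured fraction of a ball of initial states, with $\varepsilon\to0$ taken before the radius tends to zero [9].

**Theorem 3.** Assume Eq. (12), and let $\Theta_+$, $\Theta_-$ and their sum be nonzero. A ringdown can reach this separatrix from side $\pm$ only if $\Theta_\pm>0$. It then locks with probability

$$P_\pm=\min\Big\{1,\ \max\Big\{0,\ \frac{\Theta_++\Theta_-}{\Theta_\pm}\Big\}\Big\}. \tag{14}$$

For $\Gamma_1=\Gamma_2$ this is always less than 1. For unequal losses it equals 1 on a nonempty open set of parameters and amplitudes.

In that open set, unequal losses remove the dependence of the outcome on the initial phase.

As a check, let $G/M\to0$ with $W\neq0$. Then Eq. (14) becomes the positive part of $(4/\pi)\sqrt{V/M}\,(WV'/V+2c_2/M)/|W|$. Since $\gamma+\dot V/2V=WV'/2V+c_2/M$, this agrees with Eq. (6) at $\sigma=16$, which is derived independently.

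## IV. CONCLUSION AND OUTLOOK

Three quantities, $M$, $W$ and $\gamma$, govern persistent locking at weak coupling. They fix the threshold for any number of modes and, at a single resonance, the capture probability and coherence time. The anti-damped window, the limit $T_*$, the criterion $\Gamma_2<4\Gamma_1$ and the regime of certain locking can each be tested by tuning a loss rate or a Duffing coefficient.

The results are asymptotic statements about the noiseless rotating-wave model with linear loss. For several resonances with indefinite $M$ we have proved only the necessary condition. For $m\ge2$ we have found the order of the probability but not its prefactor.

## APPENDIX A: REDUCTION AND PROOF OF THEOREM 1

**Reduction.** Since $M$ is invertible, each $I$ near $\mathcal R$ has a unique local representation $I=R+Kx$ with $R\in\mathcal R$. Differentiating $\Delta(R)=0$ gives $K^TQ(R)\dot R=0$. Applying $K^TQ(R)$ to the first equation of (1) then gives, exactly,

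$$\dot x=F-W-\gamma x,\qquad \dot R=KW-\Gamma R+(K\gamma-\Gamma K)x .$$

Put $\mu=\sqrt\varepsilon$, $x=\mu p$ and $s=\tau/\mu$. Then

$$\frac{d\psi}{ds}=\partial_p\mathcal H,\qquad \frac{dp}{ds}=-\partial_\psi\mathcal H-\mu\gamma p,\qquad \frac{dR}{ds}=\mu(KW-\Gamma R)+O(\mu^2|p|), \tag{A1}$$

where

$$\mathcal H=\frac{H_0(R+\mu Kp)-H_0(R)}{\mu^2}+\sum_\alpha V_\alpha(R+\mu Kp)\cos\psi_\alpha+W\cdot\psi .$$

Because $\Delta(R)=0$, $\mathcal H$ is smooth at $\mu=0$. There it equals $\frac12p\cdot Mp+\sum V_\alpha\cos\psi_\alpha+W\cdot\psi$.

Label $R$ by $N=ZI$, where $Z$ is a constant matrix whose kernel is the range of $K$. Normalize $Z$ so that $dI\,d\psi=\mu^m dN\,dp\,d\psi$. We call $dN\,dp\,d\psi$ the scaled volume.

**Part (a).** The actions are uniformly Lipschitz in $\tau$. Along a subsequence, $I$ converges uniformly and $F$ converges weakly to some $\bar F$ with $|\bar F_\alpha|\le V_\alpha$.

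For locked solutions, Eq. (1) gives $\int\Delta\,d\tau=O(\varepsilon)$ on every subinterval. Hence $\Delta=0$ in the limit. Differentiating this identity along $\dot I=K\bar F-\Gamma I$ gives $\bar F=W$, which proves Eqs. (3) and (4).

**Part (b), upper bound.** Suppose $|\Delta_\alpha|\ge B\mu$ at $\tau_1$. Since $\dot\Delta$ is bounded, $\psi_\alpha$ changes by at least $B-O(1)$ during a slow time $\mu$. For large $B$ this is a phase slip. Locked states therefore have bounded $p$, and their volume is $O(\mu^m)$.

**Part (b), lower bound.** Choose $\psi^*_\alpha$ with $\sin\psi_\alpha^*=W_\alpha/V_\alpha$. Take $\cos\psi^*_\alpha<0$ if $M>0$, and $\cos\psi^*_\alpha>0$ if $M<0$. Then $(0,\psi^*)$ is a nondegenerate extremum of $\mathcal H$ at $\mu=0$. It continues to an extremum $z^*(R,\mu)$ whose $p$-component is $O(\mu)$.

Write $z=(p,\psi)$ and let $\mathsf J$ be the symplectic matrix. Define

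$$\tilde z=z^*+\mu\,[\mathsf J\nabla^2\mathcal H(z^*)]^{-1}\,\partial_Rz^*\cdot(KW-\Gamma R).$$

This shift cancels the order-$\mu$ drift of $z^*$. Thus $\zeta=z-\tilde z$ satisfies

$$d\zeta/ds=\mathsf J[\nabla\mathcal H(\tilde z+\zeta)-\nabla\mathcal H(\tilde z)]+O(\mu|\zeta|+\mu^2).$$

Let $\mathcal E=|\mathcal H(\tilde z+\zeta)-\mathcal H(\tilde z)-\nabla\mathcal H(\tilde z)\cdot\zeta|$. For small $\zeta$, $\mathcal E$ is comparable to $|\zeta|^2$ and $\partial_R\mathcal E=O(|\zeta|^2)$. The Hamiltonian term drops out of its derivative, leaving

$$d\mathcal E/ds\le C(\mu\mathcal E+\mu^2\sqrt{\mathcal E}).$$

Gronwall's inequality gives $|\zeta|\le C'(|\zeta(\tau_1)|+\mu)$ up to $\tau_2$. Meanwhile $R$ follows Eq. (3) to $O(\mu)$. A small fixed ball in $(N,\zeta)$ therefore stays locked, and its volume is of order $\mu^m$.

**Part (c).** We have $d(w\cdot I)/d\tau=-w\cdot\Gamma I$. Hence the states in (b), traced back to $\tau=0$, lie in a compact set independent of $\varepsilon$. The initial density is bounded above and below there. The volumes at the two times differ by exactly $e^{\tau_1\operatorname{tr}\Gamma}$, so (c) follows from (b). ∎

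## APPENDIX B: PROOF OF THEOREM 2

**1. Motion outside the resonance layer.** Put $\tilde I=I+\varepsilon kV\cos\psi/\Delta$. For $|\Delta|\ge\mu$, Eq. (1) gives

$$d\tilde I/d\tau=-\Gamma I+O(\varepsilon/\Delta^2).$$

On $\mathcal R$ we have $\nabla\Delta\cdot\Gamma I=MW$. Hence, near $\mathcal R$ and for $|\Delta|\ge B\mu$ with $B$ large, $\Delta(\tilde I)$ moves in the direction $-\operatorname{sgn}(MW)$ at a speed bounded below. It differs from $\Delta$ by $O(\mu/B)$.

It follows that $\int\varepsilon\Delta^{-2}d\tau=O(\mu)$ on these stretches. Also, the zone $2B\mu\le|\Delta|\le3B\mu$ can be traversed only in that direction. Up to $O(\mu)$, every solution therefore consists of free decay, at most one stretch of Eq. (3), and free decay again. The argument for Theorem 1(a) gives $\eta\le1$ on the middle stretch in the limit. Solutions from the initial ensemble thus remain in $\mathcal C$, away from its boundary.

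**2. Motion inside the island.** Away from the separatrix and the center, one-frequency averaging of Eq. (A1) has error $O(\mu)$ over finite slow times [10]. To leading order the drift of $R$ is independent of $(p,\psi)$, so it preserves the area $J$. The friction has divergence $-\mu\gamma$. Therefore $\dot J=-\gamma J$, and $j=Je^{\int\gamma}$ is constant while $j<\tilde S$.

**3. Escape.** Consider a small compact set of states for which $\tilde S$ first falls through $j$ transversally, within $T/4$ of a time $\tau_*$. Take $T$ small enough that $\tilde S$ is positive and strictly decreasing on $[\tau_*-T,\tau_*+T]$. We claim that for any $p_0$, all but a scaled volume $o(1)$ of these states reach $|p|>p_0$ by $\tau_*+T$.

Examine at time $\tau_*+T/2$ the solutions that do not. Discard those within $\delta$ of the center or of a separatrix branch in $|p|\le p_0$. The Jacobian of the flow is bounded, so the discarded volume tends to zero with $\delta$, uniformly in $\mu$. There are two remaining cases.

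- The solution is inside the island. It can then be averaged backward to $\tau_*-T$, giving $j\le\tilde S(\tau_*+T/2)+o(1)$. Forward averaging to the same time gives $j\ge\tilde S(\tau_*+T/4)-o(1)$. These are incompatible.
- The solution is outside the island. Since $W\ne0$, the frozen pendulum reaches $|p|>p_0+1$ in a bounded $s$-time. The perturbed solution then exceeds $p_0$, again a contradiction.

Letting $\mu\to0$ and then $\delta\to0$ proves the claim. The same proof works backward in time. Steps 1–3 prove part (a).

**4. The locked set.** Normalize $\tilde S=S$ at $\tau_1$. For each $R$, almost every $J>0$ is a regular value of $\tilde S$, by Sard's theorem. States outside the island and off the separatrix branches slip in bounded $s$-time. By steps 2 and 3, the set of states locked on $[\tau_1,\tau_2]$ therefore converges in scaled measure to

$$\mathcal B=\Big\{J<\min_{[\tau_1,\tau_2]}\tilde S\Big\}.$$

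Trace a state of $\mathcal B$ backward. If its path reaches the boundary of $\mathcal C$, or is still on $\mathcal R$ at $\tau=0$, it carries zero density. Otherwise let $\tau_{\rm in}$ be the last time before $\tau_1$ at which $\tilde S=J$. For almost every state, $\tilde S$ has positive derivative there.

By steps 3 and 1, the backward solution leaves $\mathcal R$ at $\tau_{\rm in}+o(1)$ and follows free decay to $I_0+o(1)$, outside a set of vanishing scaled volume. Its density at $\tau_1$ is bounded and converges in measure to $e^{\tau_1\operatorname{tr}\Gamma}\rho(I_0)/2\pi$. The required probability is therefore

$$\frac{\mu}{2\pi}\int_{\mathcal B}e^{\tau_1\operatorname{tr}\Gamma}\rho(I_0)\,dN\,dJ+o(\mu). \tag{B1}$$

**5. Change of variables.** The locked flow is $\dot N=-Z\Gamma R(N)$. The matrix $(\partial R/\partial N)Z$ projects along $k$ onto the tangent space of $\mathcal R$, so it equals $\mathrm{Id}-kk^TQ/M$. Hence this flow has divergence $\gamma-\operatorname{tr}\Gamma$.

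Let $N_{\rm in}$ label the capture point, and use $J=S_{\rm in}\exp(-\int_{\tau_{\rm in}}^{\tau_1}\gamma)$. Changing first from $J$ to $\tau_{\rm in}$ at fixed $N$, and then from $N$ to $N_{\rm in}$, gives

$$dN\,dJ=(\dot S+\gamma S)_{\rm in}\,e^{-(\tau_1-\tau_{\rm in})\operatorname{tr}\Gamma}\,dN_{\rm in}\,d\tau_{\rm in}.$$

Free decay crosses $\mathcal R$ with $\dot x=-W$, so

$$dI_0=e^{\tau_{\rm in}\operatorname{tr}\Gamma}\,|W|_{\rm in}\,dN_{\rm in}\,d\tau_{\rm in}.$$

The exponentials cancel in Eq. (B1). The conditions defining $\mathcal B$ and $\tau_{\rm in}$ become $\Pi>0$ and $\chi=1$, which gives Eq. (6). ∎

## APPENDIX C: PROOF OF THE COROLLARY

Part (i) follows from Theorem 2(a) and Eq. (7). For (ii), $M$ is constant and $e^{\gamma\tau}\propto L^{-\gamma/\lambda}$, so $\tilde S$ is proportional to the quantity (9).

For (iii), the resonance line is a segment $X+rY=X_*$. At its two ends, $L=\Gamma_2X_*/r$ and $L=\Gamma_1X_*$. By Eq. (8), traversing it takes the time $T_*$. Theorem 1(a) then gives the bound.

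For sharpness, choose points $A_1$ and $A_2$ arbitrarily near the starting and final ends. The function $e^{\gamma\tau}\sqrt{V/G}$ is positive inside the segment and vanishes at its start. So there is a point $A_0$ before $A_1$ where it is smaller than its minimum on $[A_1,A_2]$.

As $G\to\infty$, $\eta\to0$ uniformly on $[A_0,A_2]$. The same strict inequality therefore holds for $\tilde S$ when $G$ is large. Take a regular value of $\tilde S$ between the two sides of that inequality. Its last crossing before $A_1$ is a capture point with $\Pi>0$ and release after $A_2$, and so are nearby points. For $0<r<1$ the starting end has $X=0$, so $X(A_2)/X(A_1)$ can be arbitrarily large. Finally, $dX=-r\,dY$.

For (iv), $X$ and $W=\Gamma_1X$ are constant, and $\eta\propto Y^{-1/2}$. With $\nu=-\eta\,(d\sigma/d\eta)/\sigma>0$,

$$\frac{\dot S}{S}+\gamma=\Gamma_1-\frac{1+2\nu}{4}\Big(\Gamma_2+\Gamma_1\frac XY\Big).$$

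This is negative everywhere if $\Gamma_2\ge4\Gamma_1$. If $\Gamma_2<4\Gamma_1$, then $\tilde S\propto e^{\Gamma_1\tau}Y^{1/4}\sigma$ tends to zero as $\tau\to-\infty$, because $Y\sim\mathrm{const}\cdot e^{-\Gamma_2\tau}$. Hence $\tilde S$ increases somewhere. ∎

Equation (11) follows from $\dot S<0$, $\sigma\le16$, $V=\Gamma_1X/\eta$ and $|M|X=|\Delta_0|$.

## APPENDIX D: PROOF OF THEOREM 3

We use Neishtadt's separatrix-crossing theorem [9, Theorem 2.1, its corollary, and Remark 1 for other geometries; see also 10, Sec. 6.1.10]. It concerns smooth $O(\varepsilon)$ perturbations of a one-degree-of-freedom Hamiltonian with slow parameters and a nondegenerate saddle with two loops. Let $-\varepsilon\Theta_\pm$ be the first-order change, along each loop, of the energy measured from the saddle. Suppose $\Theta_+$, $\Theta_-$ and their sum are nonzero.

In our geometry, the two outer regions then lose phase area at the rates $\Theta_\pm$, and the island gains it at the rate $\Theta_++\Theta_-$. The theorem states that arriving trajectories enter the regions that gain area, with probabilities proportional to the gains. This is Eq. (14). It remains to verify the geometry and compute $\Theta_\pm$.

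**The separatrix.** At fixed $X+Y$, write the energies as $(X+y,Y-y)$, and put $v(y)=G(X+y)^{3/2}(Y-y)^{1/2}$. Since $\Delta+V'=0$, the level set through the equilibrium is

$$v(y)\cos\psi=U(y),\qquad U=V+V'y-\tfrac12My^2 .$$

The lossless equation is $dy/dt=v\sin\psi$. Expanding $v^2-U^2$ gives

$$(dy/dt)^2=y^2q(y),\qquad q=\Lambda^2+\beta y-\kappa^2y^2 .$$

We have $V''/V=3/(4X^2)-3/(2XY)-1/(4Y^2)$. Equation (12) therefore gives $M+V''>\frac34V(1/X+1/Y)^2>0$. So the equilibrium is a nondegenerate saddle, and $q$ has roots $y_-<0<y_+$.

Equation (12) also gives

$$2U(Y)=V\frac{X+3Y}{X}-MY^2<0,\qquad 2U(-X)=V\frac{X-Y}{Y}-MX^2<0 .$$

Since $v=0$ at these two points, $q<0$ there, so $-X<y_-<y_+<Y$. The concave function $U$ has a zero on each side of $y=0$, and $q>0$ at those zeros. Hence $U(y_\pm)=-v(y_\pm)$, and both loops pass through $\psi=\pi$.

On $\psi=0$ with $y_-<y<y_+$ and $y\ne0$, the energy exceeds its saddle value by $v-U>0$. Orbits between the loops have lower energy than the saddle. They never reach $\psi=0$ and are therefore locked.

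**The fluxes.** Let $h(X+Y)$ be the saddle energy. Its derivative is the common value of $\partial_XH$ and $\partial_YH$ at the saddle. On the separatrix, loss changes $H-h$ at the rate $-\varepsilon(\Gamma_1f_1+\Gamma_2f_2)$, where

$$f_1=(X+y)\Big(ay-\frac{3V}{2X}\Big)+\frac32U,\qquad f_2=(Y-y)\Big(by-\frac V{2Y}\Big)+\frac12U .$$

Expanding gives $\Gamma_1f_1+\Gamma_2f_2=c_1y+c_2y^2$.

Put $y_0=\beta/2\kappa^2$ and substitute $y=y_0+(y_0^2+\Lambda^2/\kappa^2)^{1/2}\sin u$. The saddle corresponds to $u=-\vartheta$ and the turning points to $u=\pm\pi/2$. Each loop covers its range of $y$ twice, with $dt=|dy|/(|y|\sqrt q)$. Therefore

$$\oint_\pm y\,dt=\frac2\kappa\Big(\vartheta\pm\frac\pi2\Big),\qquad \oint_\pm y^2dt=y_0\oint_\pm y\,dt+\frac{2\Lambda}{\kappa^2}.$$

This proves Eq. (13).

**Certain locking.** If $\Gamma_1=\Gamma_2$, then $c_2=0$. Since $|\vartheta|<\pi/2$, the two fluxes have opposite signs, so $P_\pm<1$.

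For unequal losses, take $a=-b=1$, $G=1/4$, $X=Y=1$, $\Delta_0=-1/4$ and $\Gamma_2/\Gamma_1=62/45$. Then $\Delta+V'=0$, and Eq. (12) reads $2>1$. We find $y_0=3/17$, $c_1=\Gamma_1-3\Gamma_2/4$ and $c_2=(\Gamma_2-\Gamma_1)/2>0$, so that $\bar c=0$. Hence $\Theta_+=\Theta_-=2c_2\Lambda/\kappa^2>0$. Both fluxes remain positive in a neighborhood of these values, and there $P_\pm=1$. ∎
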